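# Spiral waves and spiral chimeras for general nonlocal coupling: existence and the selected wavenumber

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Archimedean spiral waves for the planar complex Ginzburg–Landau equation with nonlocal coupling and small twist $\beta$. The kernel is general and its range need not be small. We determine the exponentially small wavenumber, including its prefactor, uniformly down to the local limit. Below a critical coupling strength the construction gives spiral chimeras, whose core is a disc of unlocked oscillators. We also prove that spiral chimeras exist in the nonlocal Kuramoto–Sakaguchi model, and give their wavenumber in closed form to leading order.

## 1. Introduction

### 1.1 Setting

Write $x=re^{i\theta}\in\mathbb R^2$. A kernel $J$ is *admissible* if it is a radial, nonincreasing probability density in $L^4(\mathbb R^2)$ with all moments finite. Put $d_J=\frac14\int|x|^2J$ and, for $m\ge1$,
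$$J^{(m)}(r,s)=\int_0^{2\pi}J(|r-se^{i\theta}|)\cos m\theta\,d\theta .$$
We use the following condition.

**(P$_m$)** $J^{(m)}\ge0$, and there is $t_0>0$ such that $J^{(m)}(r,s)>0$ whenever $|r-s|<t_0<r+s$.

*Every admissible kernel satisfies* (P$_1$). Indeed, $J=\int 1_{B_t}\,(-dJ(t))$. Each disc contributes twice the sine of an angle in $[0,\pi]$, and this is positive if $|r-s|<t<r+s$. Take $t_0>0$ in the support of $dJ$.

*Mixtures of Gaussians satisfy* (P$_m$) *for all $m$*, since $e^{-t|x|^2}$ contributes $2\pi e^{-t(r^2+s^2)}\mathsf I_m(2trs)>0$. These include the exponential kernel and the Bessel kernel $\mathsf K_0(|x|)/2\pi$. Here $\mathsf I_\nu,\mathsf K_\nu$ are the modified Bessel functions.

We study
$$U_t=\mathcal L_hU+\big(p(|U|^2)+i\beta q(|U|^2)\big)U,\qquad \mathcal L_hU=h^{-2}(J_h*U-U),\tag{1}$$
where $d_J=1$, $J_h=h^{-2}J(\cdot/h)$ and $\mathcal L_0=\Delta$. After rescaling space, a coupling of any strength and range has this form, and its strength is $h^{-2}$. The real functions $p,q$ are smooth on $[0,2]$ and satisfy
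$$p(1)=q(1)=0,\qquad q'(1)=p'(1),\qquad p'<0\ \text{ on }[0,1].\tag{2}$$
The complex Ginzburg–Landau (cGL) equation is the case $p(n)=q(n)=1-n$. By conjugation and reflection it suffices to treat $\beta>0$.

An *$m$-armed spiral with wavenumber $k>0$* is a solution $U=e^{i(m\theta-\omega t)}w(r)$ such that
$$|w(r)|\to w_\infty>0,\qquad w'(r)/w(r)\to-ik\qquad(r\to\infty).\tag{3}$$

### 1.2 Previous results

**Local coupling.** For $h=0$ and small twist, existence goes back to Greenberg [3] and Kopell and Howard [8]. Hagan [4] formally derived $k\sim C\beta^{-1}e^{-\pi/(2m\beta)}$. Aguareles, Baldomá and Seara [1] proved this for the cGL equation, with relative error $O(1/|\log\beta|)$.

**Nonlocal coupling.** Jaramillo [5] derived a nonlocal cGL equation near a Hopf bifurcation. The only existence theorem for its spirals that I know is [6, Theorem 1]. It concerns one arm, the Bessel kernel and $h\to0$, and its wavenumber formula contains undetermined constants. General kernels are left there for future work.

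**Chimeras.** For weak coupling, Shima and Kuramoto [11] found spirals with an incoherent core numerically, and derived a self-consistency equation for them. Martens, Laing and Strogatz [10] expanded this equation formally, predicting the frequency and core radius for a Gaussian kernel. I know of no earlier existence proof on the plane.

### 1.3 New results

Let $w_0$ be the solution of the profile equation with $\beta=\omega=0$, $0<w_0\le1$ for $r>0$, and $w_0(\infty)=1$. Its existence and uniqueness are part of Theorems 1 and 2. With Euler's constant $\gamma$, set
$$k_*(\beta)=\frac2\beta\exp\Big(\frac{\mathcal C}{m^2}-\gamma-\frac{\pi}{2m\beta}\Big),\qquad
\mathcal C=\lim_{R\to\infty}\Big(\int_0^Rw_0^2\,q(w_0^2)\,r\,dr-m^2\log R\Big).\tag{4}$$

**Theorem 1 (smooth spirals).** Let $J$ be admissible and satisfy (P$_m$). Assume (2), and let $h_1^2p(0)<1$. There is $\beta_0>0$ such that, for all $0\le h\le h_1$ and $0<\beta\le\beta_0$, equation (1) has a smooth $m$-armed spiral with
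$$k=k_*(\beta)(1+O(\beta)),\qquad \omega=-\beta k^2(1+O(\beta)),\qquad \sup_r\big||w|-w_0\big|=O(\beta).$$
The constants are uniform in $h$, and under $C^4$-small changes of $(p,q)$ that preserve (2).

For the cGL equation this covers every $h<1$. The error bound is sharper than that of [1] even when $h=0$.

For $h>1$ the core changes character. In the frame $U=e^{-i\omega t}W$, each cGL oscillator obeys
$$\dot W=h^{-2}(Z-W)+(1+i\beta)(1-|W|^2)W+i\omega W,\tag{5}$$
where $Z$ is the mean field. Following [11], a *self-consistent state* consists of a time-independent field $Z$ and probability measures $\mu_x$ such that $\mu_x$ is invariant under (5) with $Z=Z(x)$, and
$$Z=J_h*\langle W\rangle,\qquad \langle W\rangle(x)=\int W\,d\mu_x(W).$$
It is a *spiral chimera with core radius $r_c>0$* if:

- $\langle W\rangle=e^{i\theta}w(r)$, where $w$ satisfies (3);
- for $|x|>r_c$, $\mu_x$ is a point mass at an asymptotically stable equilibrium;
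- for $|x|<r_c$, $\mu_x$ is the time average along a nonconstant attracting periodic orbit.

**Theorem 2 (the remaining coupling strengths).** Let $p=q=1-n$ and $m=1$, and let $J$ be any admissible kernel. Fix $h\ge1$. For all small $\beta>0$ there is a smooth spiral if $h=1$, and a spiral chimera if $h>1$. In both cases
$$k=k_*(\beta)(1+O(\beta^{1/2})),\qquad \omega=-\beta k^2(1+O(\beta)).$$
For $h>1$,
$$r_c=\frac{\beta\sqrt{1-h^{-2}}}{\pi\int_0^\infty t\,w_0(t)\,(-dJ_h(t))}\,(1+o(1)).$$

The same definition, with $W=e^{i(\varphi+\omega t)}$ and $Z=J*\langle W\rangle$, applies to the Kuramoto–Sakaguchi model
$$\varphi_t(x)=-\int J(x-x')\sin\big(\varphi(x)-\varphi(x')+\alpha\big)\,dx'.\tag{6}$$

**Theorem 3 (phase oscillators).** For every admissible $J$ and all small $\alpha>0$, model (6) has a spiral chimera with
$$k=\frac{8e^{-\gamma}}{\ell_J\,\alpha}\,e^{-\pi/(2\alpha)}\big(1+O(\alpha^{1/2})\big),\qquad
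\omega=\hat J(k)\sin\alpha,\qquad r_c=\frac{\alpha\,(1+o(1))}{\pi\int_0^\infty J(t)\,dt},$$
where $\log\ell_J=\int|x|^2\log|x|\,J\,dx\big/\int|x|^2J\,dx$.

For $J=e^{-|x|^2}/\pi$ this proves the predictions $\omega\sim\alpha$ and $r_c\sim2\alpha/\sqrt\pi$ of [10]. It also gives $k\sim8e^{-(1+\gamma)/2}\alpha^{-1}e^{-\pi/(2\alpha)}$.

### 1.4 Relation to [6], and scope

The operator $\eta\Delta(1-\varepsilon^2D\Delta)^{-1}$ of [6] rescales to $\mathcal L_h$ with the Bessel kernel and $h^2=\varepsilon^2D/\eta$. The threshold $h=1$ is therefore exactly where the wavenumber formula of [6] breaks down.

The higher-order terms of [6] are also covered. Suppose a smooth term $n_\varepsilon(|U|^2)U$ is added, with $n_\varepsilon\to0$ in $C^4_{\rm loc}$. For fixed $\beta\ne0$, rescaling the amplitude and shifting the frequency restores (2), with twist $\beta+o(1)$ and $p,q\to1-n$. So Theorem 1 applies for every small $\beta\neq0$ and all sufficiently small $\varepsilon$.

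Theorem 1 of [6] is stated for every fixed $\beta<0$. Its expansions have $k=O(\varepsilon^{1/4})$, $\omega\to0$, and $|w|$ tending to the local vortex $w_0$. Read as locally uniform asymptotics, these need correction. For that kernel, $Z=J_h*W$ satisfies $\Delta Z=\mathcal L_hW$ and $Z-W=h^2\mathcal L_hW$. By elliptic estimates, a subsequence would converge to a solution $w_0e^{i\phi}$ of the local equation with $\omega=0$. Its real part forces $\phi'=0$, and its imaginary part then gives $\beta w_0(1-w_0^2)=0$, a contradiction. Our wavenumber stays bounded away from zero as $h\to0$. We use no result of [6].

Our theorems require small twist. We do not claim uniqueness or stability of the spirals, and we do not treat the unreduced Hopf system of [5].

The reduction of a phase equation to a Schrödinger ground state by the Cole–Hopf transformation is classical [4, 7, 9]. Fredholm theory in algebraically weighted spaces is the approach of [5, 6]. The additional ingredient here is an ansatz for which the nonlocal problem becomes an exact Cole–Hopf equation with a small, self-consistently determined change of potential. This needs only continuity of the oscillator response in the core.

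## 2. A self-consistency theorem

All three theorems follow from one result about
$$Z=G*M(Z;\beta,\nu).\tag{7}$$
Here $G$ is admissible and satisfies (P$_m$), and $\nu\in\mathbb R$ is unknown. We write $R$ for positive real values of $Z$. The hypotheses on $M$ are as follows, for some $c_0>0$.

**(M1)** $M$ is bounded on $|Z|\le1+c_0$, $0<\beta\le c_0$, $|\nu|\le\beta^2$. It is continuous in $(Z,\nu)$, and $M(e^{it}Z)=e^{it}M(Z)$.

**(M2)** $M$ extends to a $C^4$ function on $\big||Z|-1\big|,|\beta|,|\nu|\le c_0$. At $R=1$, $\nu=0$,
$$M=1,\qquad\partial_RM=1-\lambda(1+i\beta),\qquad\partial_\nu M=i,$$
with $\lambda>0$ independent of $\beta$.

**(M3)** There are real functions $M_0>0$ and $M_1$ on $(0,1+c_0]$, with $0\le M_0'\le M_0/R$ on $(0,1]$, for which one of the following holds.

- **(R)** $M$ is $C^4$ on $|Z|\le1+c_0$, $|\beta|,|\nu|\le c_0$. Moreover $M_0=M(R;0,0)$ and $iM_1=\partial_\beta M(R;0,0)$.
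- **(S)** $m=1$, $|M_0^{(j)}|\le CR^{-j}$ for $j\le2$, $|M_1^{(j)}|\le CR^{-1-j}$ for $j\le1$, and
$$|M(R;\beta,\nu)-M_0(R)-i\beta M_1(R)|\le C\beta^2/R^2\qquad(R\ge C\beta,\ |\nu|\le\beta^2).$$

Note that $\lambda\le1$. Put $\vartheta=1$ in the regular case (R) and $\vartheta=\frac12$ in the singular case (S). Let $f$ be the vortex profile of Lemma 5 below.

**Theorem 4.** For small $\beta>0$, equation (7) has a $C^1$ solution $Z=e^{im\theta}u(r)$ for some $\nu$. The function $u$ satisfies (3), and
$$k=k_*(\beta)(1+O(\beta^\vartheta)),\qquad \nu=-d_G\,\beta k^2(1+O(\beta)).$$
Here $k_*$ is as in (4), but with
$$\mathcal C=\lim_{R\to\infty}\Big(\frac1{d_G}\int_0^RfM_1(f)\,r\,dr-m^2\log R\Big).\tag{8}$$
Moreover $\sup\big||u|-f\big|=O(\beta)$, and $u\to f$ locally uniformly as $\beta\to0$.

In case (R), the constants are uniform along sequences $G_j\to G$ in $L^4$, with each moment bounded, and $M_j\to M$ in $C^4$, provided all the data satisfy the hypotheses.

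The statement is invariant under dilations, so in Sections 3–5 we assume $d_G=1$.

## 3. The vortex and its linearisation

### 3.1 Notation

For $x=(r,0)$ write $x+\xi=se^{i\theta}$, and set
$$A\varphi(r)=\int G(\xi)\varphi(s)\,d\xi,\qquad K\varphi(r)=\int G(\xi)\cos(m\theta)\,\varphi(s)\,d\xi .$$
These are the actions of $G*$ on the angular modes $0$ and $m$. Thus (7) reads $u=KM(u)$. The operator $K$ is symmetric for the measure $r\,dr$ and has kernel $G^{(m)}\ge0$. By (P$_m$),
$$\varphi\ge0,\ \ \varphi>0\text{ near }s\quad\Longrightarrow\quad K\varphi>0\text{ on }(|s-t_0|,\,s+t_0).\tag{9}$$

Put $\langle r\rangle=1+|r|$. Let $C_t$ be the space of real continuous functions on $[0,\infty)$ with $\sup\langle r\rangle^t|\varphi|<\infty$. For $1\le L\le\infty$ put
$$\ell(r)=\min(\langle r\rangle,L).$$
Constants never depend on $L$ or $\beta$. We use three elementary facts.

**(F1)** We have $\langle\xi\rangle^NG\in L^1\cap L^4$ for all $N$, and $(\ell(s)/\ell(r))^{\pm1}\le\langle\xi\rangle$. So $|\varphi|\le\ell^{-t}$ implies $A|\varphi|\le C\ell^{-t}$. If $\varphi$ is supported in a fixed disc, then
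$$A|\varphi|\le C_N\|\varphi\|_{L^{4/3}(\mathbb R^2)}\langle r\rangle^{-N}.$$
In particular, a singularity $O(1/r)$ at the origin is harmless under $A$ or $K$. Both bounds survive extra powers of $\langle\xi\rangle$ in the integrand. By continuity of translations, $A$ and $K$ map such bounded families to locally equicontinuous ones.

**(F2)** We have $|1-\cos m\theta|\le C\langle\xi\rangle^2\langle r\rangle^{-2}$. Taylor's formula gives
$$K1=1-m^2\langle r\rangle^{-2}+O(\langle r\rangle^{-3}),\qquad K\langle r\rangle^{-2}=\langle r\rangle^{-2}+O(\langle r\rangle^{-3}).$$

**(F3)** The operator $1-(1-\lambda)K$ is invertible on every $C_t$. Indeed, each moment of $G^{*n}$ grows polynomially in $n$, so the Neumann series converges.

Finally, $\nabla G$ is a finite measure without atoms. Its mass is $2\pi\int_0^\infty G(t)\,dt$, which is finite because $G\in L^4$ and monotonicity give $G(t)\le Ct^{-1/2}$.

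### 3.2 The vortex

**Lemma 5.** There is a unique $f$ with $f=KM_0(f)$, $0<f\le1$ for $r>0$, and $f(\infty)=1$. It satisfies
$$1-f=\lambda^{-1}m^2\langle r\rangle^{-2}+O(\langle r\rangle^{-3}).\tag{10}$$
Put $\rho=M_0(f)$, $b_+=M_0'(f)$ and $b_-=\rho/f$.

(a) If $m=1$, then $fe^{i\theta}$ is $C^1$ and $f'(0)=\pi\int_0^\infty t\rho(t)\,(-dG(t))>0$.

(b) If $\varphi\ge0$ is continuous, $\varphi(\infty)=0$ and $\varphi\le K(b_-\varphi)$, then $\varphi=0$.

*Proof.* **Existence.** The ratio $M_0/R$ is nonincreasing, with value $1$ and slope $-\lambda$ at $R=1$. Hence $M_0(R)\ge R+cR(1-R)$ on $(0,1]$. Set $M_0(0)=0$.

Choose a smooth $\Psi$ that vanishes near $0$, is nonpositive on $[0,1]$, and equals $1-t^{-2}$ for $t\ge\frac12$. For large $\Lambda$ put $\underline f=(1-\Lambda^2/r^2)_+$. The Hessian of $\Psi(r/\Lambda)e^{im\theta}$ is $O(\langle r\rangle^{-2})$, uniformly in $\Lambda\ge1$. Therefore
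$$K\underline f\ge K\Psi(\cdot/\Lambda)\ge\underline f-Cr^{-2}\qquad(r\ge\Lambda).$$
Choose $0<c_1<c_2$ with $\int_{c_1<\xi_1<c_2}G>0$. Then $K1_{[r+c_1,r+c_2]}(r)\ge c$ for large $r$. If $r\ge\Lambda$, then $\underline f(1-\underline f)\ge c\Lambda/r^2$ on this interval. Thus
$$KM_0(\underline f)\ge\underline f+(c\Lambda-C)r^{-2}\qquad(r\ge\Lambda),$$
and $\underline f$ is a subsolution for large $\Lambda$.

The constant $1$ is a supersolution. Its iterates under $KM_0$ decrease to a function $f\ge\underline f$ with $f\ge Kf$. Repeated use of (9) shows that $f>0$ on $(0,\infty)$. Hence $f=KM_0(f)$, $f$ is continuous, and $1-f=O(\langle r\rangle^{-2})$. It follows that
$$(1-(1-\lambda)K)(1-f)=1-K1+O(\langle r\rangle^{-4}).$$
Now (F2) and (F3) give (10).

**(a)** The function $\rho e^{i\theta}$ is bounded, and continuous away from $0$. So $\nabla(fe^{i\theta})=\nabla G*(\rho e^{i\theta})$ is continuous. Evaluating it at $0$ gives the formula.

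**(b)** For $\delta>0$, the function $\varphi_\delta=(\varphi-\delta f)_+$ has compact support and satisfies $\varphi_\delta\le K(b_-\varphi_\delta)$. Since $K\rho=f$, both sides have the same integral against $\rho\,r\,dr$. They are therefore equal almost everywhere. If $\varphi_\delta\ne0$, this contradicts (9) near the right end of its support. Let $\delta\to0$.

**Uniqueness.** If $\tilde f$ is another solution, (M3) gives $M_0(\tilde f)-M_0(f)\le b_-(\tilde f-f)_+$. By (b), $\tilde f\le f$. The proof of (b) applies to either solution, so $\tilde f=f$. ∎

For $r\ge1$, (10) and (M2) give
$$b_+=1-\lambda+O(r^{-2}),\qquad b_-=1+m^2r^{-2}+O(r^{-3}),\qquad M_1(f)=m^2r^{-2}+O(r^{-3}).\tag{11}$$
Near $0$ these functions are bounded in case (R). In case (S) they are $O(1/r)$, by (a).

### 3.3 The amplitude operator

Define $T_\pm\varphi=\varphi-K(b_\pm\varphi)$.

**Lemma 6.** $T_+$ is invertible on $C_t$ for $t\ge-1$. For $t\ge0$, $|\varphi|\le\ell^{-t}$ implies $|T_+^{-1}\varphi|\le C\ell^{-t}$.

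*Proof.* The operator $\varphi\mapsto K((b_+-1+\lambda)\varphi)$ maps $C_t$ to $C_{t+2}$, so by (F1) it is compact on $C_t$. By (F3), $T_+$ has index zero and its kernel lies in $C_{t+2}$. Since $0\le b_+\le b_-$, Lemma 5(b) applied to $|\varphi|$ shows that the kernel is trivial.

For the last claim, split $\varphi$ into a part bounded by $\langle r\rangle^{-t}$ and a part bounded by $L^{-t}$. ∎

### 3.4 The phase operator

Let $H$ be the Fourier multiplier with symbol
$$\frac1{1-\hat G(\zeta)}-\frac1{|\zeta|^2}.$$
The symbol is smooth, because $\hat G=1-|\zeta|^2+\cdots$ is a smooth function of $|\zeta|^2$ and $\hat G<1$ for $\zeta\neq0$. The symbol minus $1$ has all its derivatives in $L^2$. Hence $H=1+H_1*$, with $\langle x\rangle^NH_1\in L^1$ for all $N$.

For radial $X$ of polynomial growth put
$$\mathcal EX=X-H\Delta X,\qquad B\varphi=A\varphi-K(b_-\varphi).$$
Then
$$(1-A)\mathcal EX=-\Delta X,\qquad T_-\mathcal EX=-\Delta X+B\mathcal EX.\tag{12}$$
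We claim that
$$|X(0)|\le1,\quad|X'|+|\Delta X|\le\ell^{-4/5}\quad\Longrightarrow\quad|B\mathcal EX|\le C\langle r\rangle^{-2}\ell^{-4/5}.\tag{13}$$
The integrand defining $B$ contains the factor $1-b_-(s)\cos m\theta=O(\langle\xi\rangle^2\langle r\rangle^{-2})$, up to the harmless singularity at $s=0$. This bounds the contributions of $H\Delta X$ and of $X(s)-X(r)$. The remaining term is $X(r)B1$. Here $|X|\le C\langle r\rangle\ell^{-4/5}$, while $B1=1-Kb_-=O(\langle r\rangle^{-3})$ by (11) and (F2). This proves (13).

For $g\in C_2$, let $Ig$ be the regular radial solution of $-\Delta(Ig)=g$ with $Ig(0)=0$. Then $(Ig)'=O(\langle r\rangle^{-9/10})$. For $c\in\mathbb R$ set
$$\mathcal T(c,g)=T_-\mathcal E(c+Ig)=g+B\mathcal E(c+Ig).$$
Finally put $g_0=KM_1(f)$, so that $g_0=m^2\langle r\rangle^{-2}+O(\langle r\rangle^{-3})$.

**Lemma 7.** The map $\mathcal T:\mathbb R\times C_{5/2}\to C_{5/2}$ has a bounded right inverse $\mathcal S$. There is a pair $(c_*,g_*)$ with $\mathcal T(c_*,g_*)=g_0$, $g_*-m^2\langle r\rangle^{-2}\in C_{5/2}$, and
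$$\lim_{R\to\infty}\Big(\int_0^Rg_*\,r\,dr-m^2\log R\Big)=\mathcal C,\tag{14}$$
where $\mathcal C$ is given by (8).

*Proof.* We first show that, for $g\in C_2$,
$$\int_0^\infty\big(\rho\,\mathcal T(c,g)-g\big)\,r\,dr=0.\tag{15}$$
Put $Y=\mathcal E(c+Ig)$. The integrand is $\rho T_-Y-(1-A)Y$. At $x$, this is the integral over $x'=x+\xi$ of
$$G(\xi)\Big\{\cos(m\theta)\big[\rho(s)b_-(r)Y(r)-\rho(r)b_-(s)Y(s)\big]-\big[Y(r)-Y(s)\big]\Big\},$$
which is antisymmetric in $(x,x')$. The expression in braces equals
$$\big(\rho(r)b_-(s)\cos m\theta-1\big)\big(Y(r)-Y(s)\big)+\cos(m\theta)\big(\rho(s)b_-(r)-\rho(r)b_-(s)\big)Y(r).$$
By (10) and (11), it is $O(\langle\xi\rangle^N\langle r\rangle^{-14/5})$, up to integrable singularities at $r=0$ and $s=0$. The double integral therefore converges absolutely, and so it vanishes. This proves (15).

By (13) with $L=\infty$, $\mathcal T$ is a compact perturbation of $(c,g)\mapsto g$. It has index $1$.

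Suppose $\mathcal T(c,g)=0$. By (15), $\int g\,r\,dr=0$. Hence $(Ig)'=O(r^{-3/2})$, and $Y$ has a limit $Y_\infty$. Since $T_-f=0$, Lemma 5(b) applies to $|Y-Y_\infty f|$ and gives $Y=Y_\infty f$. The function $Y$ determines $g=(1-A)Y$, and then $c$. So the kernel has dimension at most one, and $\mathcal T$ is onto.

Set $(c_*,g_*-g_0)=-\mathcal S(B\mathcal EIg_0)$. By (15), $\int(g_*-\rho g_0)\,r\,dr=0$. The same antisymmetry argument, applied to
$$\rho(r)M_1(f(s))-\rho(s)M_1(f(r))=O(\langle\xi\rangle^N\langle r\rangle^{-3}),$$
gives $\int(\rho g_0-fM_1(f))\,r\,dr=0$. This proves (14). ∎

## 4. The local phase equation

From now on,
$$L=e^{\pi/(2m\beta)},\qquad \kappa_*=\beta k_*(\beta)=2e^{\mathcal C/m^2-\gamma}L^{-1}.$$
For small $\beta$, any fixed negative power of $L$ is smaller than any fixed power of $\beta$.

**Lemma 8.** Let $\beta$ and $\delta$ be small, and let $g$ be continuous with $|g-g_*|\le\delta\ell^{-5/2}$. There is a unique pair $(\kappa,\psi)$, with $\kappa>0$ and $\psi\in L^2(\mathbb R^2)$ positive and radial, such that
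$$\Delta\psi+\beta^2g\psi=\kappa^2\psi,\qquad\psi(0)=1.$$
It satisfies $\kappa=\kappa_*(1+O(\delta+\beta^2))$. The quantities $V=\psi'/(\beta\psi)$ and $\nu=-\kappa^2/\beta$ obey
$$-V'-V/r=\beta g+\beta V^2+\nu,\tag{16}$$
$$|V|\le C\beta\ell^{-9/10},\qquad|V'|+|V/r|\le C\beta\ell^{-9/5},\qquad|\nu|\le\beta^3\ell^{-9/5},\tag{17}$$
$$\kappa/3\le-\beta V\le C(\kappa+1/r)\qquad(r\ge L^{1/2}).\tag{18}$$
The map $g\mapsto(V,\nu)$ is continuous for locally uniform convergence.

*Proof.* Put $\mu=m\beta$ and $r_1=L^{1/2}$, so that $\mu\log r_1=\pi/4$. Let $\kappa\in[\kappa_*/2,2\kappa_*]$. For a solution $\psi$ of the ODE, write $P=-r\psi'/\psi=\mu\tan\Theta$. Then
$$rP'=P^2+r^2(\beta^2g-\kappa^2),\qquad
r\Theta'=\mu+\cos^2\Theta\,\Big[\frac\beta m(r^2g-m^2)-\frac{\kappa^2r^2}{\mu}\Big].$$

**The solution regular at the origin.** On $[0,1]$, the first equation gives $P=\beta^2\int_0^rg\,s\,ds+O(\beta^4r^2)$. On $[1,r_1]$, the square bracket is $O(\beta r^{-1/2})$. Hence $\Theta=\mu\log r+O(\beta)$ there. In particular, $\psi>0$ and $|P|\le C\beta^2(1+\log r)$.

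Integrate again, using $1-\cos^2\Theta\le C\beta^2(1+\log r)^2$ and (14). This yields
$$\Theta_{\rm in}(r_1)=\frac\pi4+\frac{\beta\mathcal C}m+O(\beta\delta+\beta^3).\tag{19}$$

**The decaying solution.** For $r\ge r_1$,
$$|g-m^2/r^2|\le C(L^{-1/4}r^{-2}+L^{-1/2}\kappa^2).$$
So $\beta^2g-\kappa^2$ lies between the two potentials $\mu_\pm^2/r^2-\kappa_\pm^2$, where
$$\mu_\pm=\mu(1\pm L^{-1/5}),\qquad \kappa_\pm=\kappa(1\mp L^{-1/5}).$$
In particular, there is a decaying solution, unique up to a factor and continuous in $\kappa$. The decaying solutions for the two comparison potentials are $\mathsf K_{i\mu_\pm}(\kappa_\pm r)$.

We use the standard formulas [12]
$$\mathsf K_{i\mu}(\tau)=\int_0^\infty e^{-\tau\cosh t}\cos\mu t\,dt=-\frac{\pi}{\sinh\pi\mu}\operatorname{Im}\Big[\frac{(\tau/2)^{i\mu}}{\Gamma(1+i\mu)}\big(1+O(\tau^2)\big)\Big].\tag{20}$$
The last expression holds for $\tau\le1$. It is uniform in small $\mu$ and may be differentiated in $\tau$.

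Let $\tau\ge cL^{-1/2}$ and $T=\pi/(3\mu_\pm)$, so that $e^T\sim L^{2/3}$. On $[0,T]$ we have $\cos\mu_\pm t\ge\frac12$. Also
$$\int_T^\infty e^{-\tau\cosh t}\cosh t\,dt\le\tau^{-1}e^{-\tau\sinh T}=o(1)\,\mathsf K_0(\tau)$$
uniformly in $\tau$, since $\mathsf K_0(\tau)\ge e^{-2\tau}$. Thus the ratios $\mathsf K_{i\mu_\pm}/\mathsf K_0$ and $-\mathsf K_{i\mu_\pm}'/\mathsf K_1$ lie in $[\frac12-o(1),1]$.

Both comparison solutions are therefore positive on $[r_1,\infty)$. Sturm comparison, integrating the Wronskians from infinity, shows that the decaying solution $\psi$ is positive there and that $P_+\le P\le P_-$. Since $\tau\le\tau\mathsf K_1/\mathsf K_0\le C(1+\tau)$, we obtain
$$\kappa r/3\le P\le C(1+\kappa r)\qquad(r\ge r_1).$$
At $r=r_1$, use the last expression in (20) and $\arg\Gamma(1+i\mu)=-\gamma\mu+O(\mu^3)$. For both comparison solutions, and hence for $\psi$,
$$\Theta_{\rm out}(r_1)=\frac\pi2+\mu\Big(\log\frac{\kappa r_1}2+\gamma\Big)+O(\beta^3)
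=\frac\pi4+\frac{\beta\mathcal C}m+\mu\log\frac\kappa{\kappa_*}+O(\beta^3).\tag{21}$$

**Matching.** By (19), (21) and the intermediate value theorem, the two solutions match for some $\kappa=\kappa_*(1+O(\delta+\beta^2))$. The pair is unique because two positive eigenfunctions cannot be orthogonal.

Equation (16) is the Cole–Hopf identity. The bounds on $P=-\beta rV$ give (18) and the estimates of $V$ and $V/r$. The estimate of $\nu$ follows from $\kappa=O(1/L)$, and (16) then bounds $V'$.

Finally, let $g_j\to g$ locally uniformly. By (17), a subsequence of $(V_j,\nu_j)$ converges. By (18), the limit gives a positive $L^2$ eigenfunction for $g$. Uniqueness now implies continuity. ∎

## 5. Proof of Theorem 4

### 5.1 The ansatz

Let $\mathcal B$ be the set of pairs $(n_1,n_2)$ of real continuous functions with $|n_j|\le\beta^{5/4}\ell^{-5/2}$. It is closed and convex in the topology of locally uniform convergence. Fix a continuous cutoff $0\le\chi\le1$, equal to $1$ on $[0,L]$ and to $0$ on $[2L,\infty)$.

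Given $(n_1,n_2)\in\mathcal B$, define
$$(c,e)=\mathcal S(\chi n_2/\beta),\qquad g=g_*+e+(1-\chi)n_2/\beta.$$
Lemma 8 applies with $\delta=C\beta^{1/4}$ and gives $V$ and $\nu$. Put
$$X=\beta(c_*+c)+\int_0^rV,\qquad y=\mathcal EX-fX,\qquad a=T_+^{-1}(n_1-V^2),$$
$$z=(1+i\beta)a+iy,\qquad u=e^{iX}(f+z).$$
Since $y=(1-f)X-H\Delta X$, (17) and Lemma 6 give
$$|a|+|y|\le C\beta\ell^{-9/5}.\tag{22}$$

Define the remainder $\mathcal N$ by
$$e^{-iX}K\big(e^{iX}M(f+z)\big)=f+(1+i\beta)K(b_+a)+iK(b_-y)-iT_-(fX)+i\beta g_0-V^2+i\nu+\mathcal N.\tag{23}$$
Put $\mathcal N_1=\operatorname{Re}\mathcal N$ and $\mathcal N_2=\operatorname{Im}\mathcal N-\beta\operatorname{Re}\mathcal N$. The equation $u=KM(u)$ says that (23) equals $f+z$. Take the real part, and then the imaginary part minus $\beta$ times the real part. The equation becomes
$$T_+a=-V^2+\mathcal N_1,\qquad T_-\mathcal EX=\beta g_0+\beta V^2+\nu+\mathcal N_2.\tag{24}$$

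Let $X_{\rm lin}=\beta\big(c_*+c+I(g_*+e)\big)$. By construction, $T_-\mathcal EX_{\rm lin}=\beta g_0+\chi n_2$. By (16),
$$-\Delta(X-X_{\rm lin})=\beta V^2+\nu+(1-\chi)n_2.\tag{25}$$
Together with (12), these give
$$T_-\mathcal EX=\beta g_0+\beta V^2+\nu+n_2+B\mathcal E(X-X_{\rm lin}).$$
So (24) holds exactly when $(n_1,n_2)$ is a fixed point of
$$\mathcal F(n_1,n_2)=\big(\mathcal N_1,\ \mathcal N_2-B\mathcal E(X-X_{\rm lin})\big).$$

### 5.2 Estimates

We show that
$$|\mathcal F(n_1,n_2)|\le C\beta^{1+\vartheta}\ell^{-5/2}.\tag{26}$$

**The term $B\mathcal E(X-X_{\rm lin})$.** The right side of (25) is $O(\beta^3\ell^{-9/5})$. Integration gives $|(X-X_{\rm lin})'|\le C\beta^3\ell^{-4/5}$ for $\langle r\rangle\le L$. For $\langle r\rangle\ge L$ the same bound holds, because both $X'$ and $X_{\rm lin}'$ are $O(\beta L^{-9/10})$. The difference vanishes at $0$. So (13) gives
$$|B\mathcal E(X-X_{\rm lin})|\le C\beta^3\ell^{-14/5}.$$

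**The local remainder.** Define $S$ and $E$ by
$$S=M(f+z;\beta,\nu)-\rho=(1+i\beta)b_+a+ib_-y+i\beta M_1(f)+i\nu+E.$$
Consider first the region where $M$ is $C^4$. This is all $r$ in case (R), and $r\ge R_0$, for a fixed large $R_0$, in case (S). There $E$ is the sum of four terms.

1. The term $M(f;\beta,0)-M_0(f)-i\beta M_1(f)$ is $O(\beta^2(1-f)^2)$. Indeed, by (M2), $\partial_\beta^2M$ and $\partial_R\partial_\beta^2M$ vanish at $R=1$, $\nu=0$.
2. By equivariance, $D_ZM(R)z=(\partial_RM+i\beta M/R)a+i(M/R)y$. At $R=f$, $\nu=0$, this equals $(1+i\beta)b_+a+ib_-y$ when $\beta=0$, and also when $f=1$. The difference is therefore $O(\beta(1-f)(|a|+|y|))$.
3. The term $\nu(\partial_\nu M-i)$ is $O(|\nu|(1-f))$.
4. The second-order Taylor remainder is $O(|z|^2+\nu^2)$.

Hence $|E|\le C\beta^2\ell^{-18/5}$ and $|S|\le C\beta\ell^{-9/5}$ in this region.

In case (S) with $r\le R_0$, we have $f\ge cr$ and $|z|\le C\beta$. Where $f\ge C'\beta$, with $C'$ large, hypothesis (S) and Taylor's formula give $|E|\le C\beta^2/f^2$. Where $f\le C'\beta$, boundedness of $M$ gives $|E|\le C\beta/f$. Thus
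$$|E|\le C\min(\beta/r,\beta^2/r^2),\qquad\|E\|_{L^{4/3}(B_{R_0})}\le C\beta^{3/2},\qquad|S|\le C\beta/r.$$
In both cases, (F1) yields $|KE|\le C\beta^{1+\vartheta}\ell^{-18/5}$.

**The nonlocal remainder.** Put $D=X(s)-X(r)$. Then $T_-(fX)=-\int G\cos(m\theta)\rho(s)D\,d\xi$. Therefore
$$\begin{aligned}\mathcal N={}&KE+i\nu(K1-1)+\int G\cos(m\theta)(e^{iD}-1)S(s)\,d\xi\\&+\Big\{V^2+\int G\cos(m\theta)\rho(s)(e^{iD}-1-iD)\,d\xi\Big\}.\end{aligned}\tag{27}$$
The bounds (17) control the gradient and Hessian of $X(|x|)$. They give
$$|D|\le C\beta\ell^{-9/10}\langle\xi\rangle^2,\qquad|D-V(r)\xi_1|\le C\beta\ell^{-9/5}\langle\xi\rangle^4.$$
Also $\rho(s)\cos m\theta=1+O(\langle\xi\rangle^2\langle r\rangle^{-2})$ and $\int G\xi_1^2=2$. So $V^2$ cancels the leading term of the last integral in (27). Each of the three terms after $KE$ is then $O(\beta^2\ell^{-27/10})$. This proves (26).

### 5.3 The fixed point

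Since $1+\vartheta>\frac54$, $\mathcal F$ maps $\mathcal B$ into itself for small $\beta$. Fix such a $\beta$.

The map $\mathcal F$ is continuous. Indeed, convergence in $\mathcal B$ implies convergence of $\chi n_2$ in $C_{5/2}$, and hence locally uniform convergence of $g$. Lemma 8 and (16) give convergence of $\nu,V,X,\Delta X$ and $y$. Lemma 6 with $t=-1$ gives convergence of $a$. Then apply (M1) and dominated convergence in (23) and in the term containing $B$.

By (23), (17) and (F1), the image of $\mathcal F$ is locally equicontinuous. The Schauder–Tychonoff theorem gives a fixed point, and hence a solution of (7). It is $C^1$ and Lipschitz, because $\nabla Z=\nabla G*M(Z)$.

The closeness of $u$ to $f$ follows from (17) and (22). At the fixed point, (26) allows us to take $\delta=C\beta^\vartheta$ in Lemma 8. Hence
$$\kappa=\kappa_*(1+O(\beta^\vartheta)).\tag{28}$$

### 5.4 The far field

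Let $r_j\to\infty$. Since $V$ and $z$ are Lipschitz, their translates by $r_j$ have a locally uniformly convergent subsequence. Denote the limit again by $(V,z)$, now defined on $\mathbb R$, and let $X$ be a primitive of $V$. With $\iota=L^{-9/10}$,
$$|V|\le\iota,\qquad|V'|,|z|,|\nu|\le\iota^2,\qquad\kappa/3\le-\beta V\le C\kappa.$$

We let $A$ and $H$ act on functions of $x_1$. The terms $(1-f)X$ and $V/r$ vanish in the limit, and the translates of $V'$ converge weak-$*$. So $y=-HV'$. Equations (24) and (27) become
$$(1-(1-\lambda)A)a=-V^2+\operatorname{Re}Q,\qquad-V'=\beta V^2+\nu+\operatorname{Im}Q-\beta\operatorname{Re}Q,\tag{29}$$
$$Q(t)=AE+\int G\,(e^{iD}-1)S(t+\xi_1)\,d\xi+\int G\,\big(e^{iD}-1-iD+\tfrac12V(t)^2\xi_1^2\big)\,d\xi.$$
Here $D=X(t+\xi_1)-X(t)$, and $S,E$ are evaluated at $f=1$.

We claim that there is only one such limit. Take two, denote their differences by $\delta$, and use sup norms. Write the last integrand as
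$$\big(e^{iD}-1-iD+\tfrac12D^2\big)-\tfrac12(D-V\xi_1)(D+V\xi_1).$$
Since $D-V\xi_1$ is linear in $V'$, we obtain
$$\|\delta Q\|\le C\iota^2\|\delta V\|+C\iota\big(\|\delta V'\|+\|\delta z\|\big).\tag{30}$$

The second equation in (29) gives $\delta V'=\varpi(t)\,\delta V+O(\|\delta Q\|)$, with $2\kappa/3\le\varpi\le C\kappa$. As $\delta V$ is bounded, integration from $+\infty$ yields
$$\|\delta V\|\le CL\|\delta Q\|,\qquad\|\delta V'\|+\|\delta y\|\le C\|\delta Q\|.$$
The first equation in (29) yields $\|\delta a\|\le C(\iota L+1)\|\delta Q\|$. Inserting these bounds in (30) gives
$$\|\delta Q\|\le C(\iota^2L+\iota)\|\delta Q\|\le CL^{-4/5}\|\delta Q\|.$$
So $\delta Q=0$, and the two limits coincide.

Translates of a limit are also limits, so the limit is constant. Thus $V(r)\to-k<0$ and $z(r)\to z_\infty$. By (29), $\beta k^2+\nu=O(\iota^3)$, and hence
$$k=\frac\kappa\beta\big(1+O(L^{-7/10})\big).$$
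With (28), this gives the formulas for $k$ and $\nu$.

Finally, $e^{-iX(r)}M(Z((r,0)+\xi))$ converges to $M(1+z_\infty)e^{-ik\xi_1}$, boundedly and locally uniformly in $\xi$. Convolving with $G$ and with $\nabla G$ gives $u'/u\to-ik$.

### 5.5 Uniformity

Consider a convergent sequence of data in case (R). Monotonicity and the moment bounds imply that $\langle x\rangle^NG_j$ converges in $L^1\cap L^4$ for every $N$. The kernels $H_1$ then converge in every polynomially weighted $L^2$ space.

The subsolution and the constants in Lemma 5 can be chosen uniformly. By equicontinuity and uniqueness, $f_j\to f$ uniformly. So the operators $T_+$ converge in norm.

The differences $\mathcal T_j-\mathcal T$ are bounded as maps into $C_{14/5}$, by (13), and tend to zero as maps into $C_{-1}$. Hence they tend to zero as maps into $C_{5/2}$. Therefore $T_+^{-1}$ and $\mathcal S$ can be bounded uniformly.

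All other constants depend only on these bounds, on $\lambda$, on the weighted norms of $G$ and $H_1$, and on the $C^4$ norm of $M$. This completes the proof of Theorem 4. ∎

## 6. Proofs of Theorems 1–3

### 6.1 Theorem 1

Put $n=|W|^2$, $\Phi=p(n)+i\beta q(n)+i\omega$ and $F=\Phi W$. We must solve $\mathcal L_hW+F=0$.

Fix $c>0$ so small that $1+c(p+2np')>0$ on $[0,1]$. Set $\tau=h^2+c$ and $\sigma=h^2/\tau$, and define
$$Z=W-h^2F,\qquad M=W+cF,\qquad\nu=\tau\omega,\qquad G_h=\sigma\sum_{j\ge1}(1-\sigma)^{j-1}J_h^{*j}.$$
For $h>0$, the equation reads $Z=J_h*W$. Since $W=\sigma M+(1-\sigma)Z$, this is equivalent to $Z=G_h*M$. For $h=0$ the same equivalence holds, with $G_0$ the kernel of $(1-c\Delta)^{-1}$.

**The kernels.** Convolution preserves radial monotonicity, so $G_h$ is admissible, and $d_{G_h}=\tau$. For $h>0$, every term of the series has a nonnegative mode-$m$ kernel, so $G_h$ inherits (P$_m$). The kernel $G_0$ is a mixture of Gaussians. The formula
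$$\hat G_h(\zeta)=\frac{\hat J(h\zeta)}{1+ch^{-2}(1-\hat J(h\zeta))}$$
is smooth in $(h,\zeta)$ up to $h=0$. Hence the moments are uniformly bounded.

The series shows that $G_h$ is continuous in $L^4$ for $h>0$. At $h=0$, write
$$G_h=\sigma J_h+(1-\sigma)J_h*G_h.$$
The first term is $O(h^{1/2})$ in $L^4$. The Fourier transform of the second converges pointwise to $\hat G_0$. It is bounded by $C/(1+|\zeta|^2)$ for $|\zeta|\le1/h$. Elsewhere it is bounded by $Ch^2|\hat J(h\zeta)|^2$, which is $O(h^{1/2})$ in $L^{4/3}$. By the Hausdorff–Young inequality, $G_h\to G_0$ in $L^4$.

**The response.** At $\beta=\omega=0$, the radial and angular derivatives of $W\mapsto Z$ on the unit disc are at least $1-h^2p(0)>0$. So this map is a diffeomorphism near the closed unit disc, and remains one for small $\beta,\omega$. Thus $M$ is a smooth equivariant function of $(Z,\beta,\nu)$, depending continuously on $(h,p,q)$.

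By the choice of $c$, $M_0'>0$. The ratio $M_0/R=(1+cp)/(1-h^2p)$ is decreasing. Conjugation symmetry shows that $M_1$ is real.

Near $n=1$, $\omega=0$, to first order in $(n-1,\omega)$,
$$M/Z=1+\tau p'(1)(1+i\beta)(n-1)+i\nu,\qquad2(R-1)=\big(1-2h^2p'(1)\big)(n-1).$$
This gives (M2), with $\lambda=-2\tau p'(1)/(1-2h^2p'(1))$.

Finally, $\operatorname{Im}(\bar ZM)=\tau n(\beta q+\omega)$. Hence $RM_1=\tau nq(n)$, and (8) agrees with (4).

Theorem 4 now applies in case (R), uniformly by compactness. Lemma 5 supplies $w_0$. Smoothness follows by repeatedly differentiating $Z=G_h*M(Z)$, since $\nabla G_h$ is a finite measure. Property (3) passes from $u$ to $w$, because $w/u$ is a smooth nonzero function of $|u|$. ∎

### 6.2 Theorem 2

Take $G=J_h$ and $\nu=h^2\omega$. We define $M(Z)$ as the mean of a suitable invariant measure of (5). Near $|Z|=1$ this will be the equilibrium near $W=Z$. So (M2) and the value of $\mathcal C$ follow from Section 6.1 with $c=0$. It remains to check (M1) and (M3).

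**The case $h=1$.** The equilibrium equation is $Z=W(n-i\varsigma)$, where $\varsigma=\beta(1-n)+\omega$. Thus $R^2=n(n^2+\varsigma^2)$, whose derivative in $n$ is $3n^2+\varsigma^2-2\beta n\varsigma>0$. So $M=W$ is a smooth function of $Z$.

For $R\ge C\beta$ we have $n=R^{2/3}(1+O(\beta^2R^{-4/3}))$. Hence
$$M=R^{1/3}+i\beta(R^{-1/3}-R^{1/3})+O(\beta^2/R).$$
This is case (S). Theorem 4 gives the spiral, which is smooth as before.

**The case $h>1$.** Put $\eta=h^{-2}$ and $\varrho_0=\sqrt{1-\eta}$. For $Z=R$ and $W=\varrho e^{i\phi}$, equation (5) becomes
$$\dot\varrho=(\varrho_0^2-\varrho^2)\varrho+\eta R\cos\phi,\qquad\dot\phi=\beta(1-\varrho^2)+\omega-\eta R\,\frac{\sin\phi}{\varrho}.\tag{31}$$
Let $M_0(R)\ge\varrho_0$ solve $M_0^3-\varrho_0^2M_0=\eta R$. It is smooth and increasing on $[0,2]$, and $M_0/R$ is decreasing.

Divide the second equilibrium equation by $R$, and regard $R$, $\beta/R$ and $\omega/R$ as parameters. The implicit function theorem applies at $(\varrho,\phi)=(M_0,0)$, uniformly for $R\in[0,2]$. For $R\ge C\beta$ it gives an equilibrium
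$$M=M_0+i\beta\,\frac{M_0^2(1-M_0^2)}{\eta R}+O(\beta^2/R^2).\tag{32}$$
At $\beta=\omega=0$ its eigenvalues are $\varrho_0^2-3M_0^2<0$ and $-\eta R/M_0<0$. So for any fixed $R_1>0$ and small $\beta$, it is asymptotically stable when $R\ge R_1$.

Now consider small $R$. At $R=0$, the circle $\varrho=\varrho_0$ is invariant and exponentially attracting, and the flow on it is a rotation. By Fenichel's theorem [2], for small parameters it persists as an attracting invariant circle, with any prescribed finite smoothness jointly in $\phi$ and the parameters. Since $\varrho=\varrho_0$ at $R=0$, the flow on the circle has the form
$$\dot\phi=\eta\beta+\omega-R\,\Sigma(\phi;R,\beta,\omega),\qquad\Sigma=\frac\eta{\varrho_0}\sin\phi+O(R+\beta).$$
The error is measured in $C^2$ in $\phi$, and $\partial_R\Sigma$ is bounded.

For $R\le R_1$ with $R_1$ small, $\Sigma$ therefore has exactly two critical points, and $R\max_\phi\Sigma$ is strictly increasing in $R$. So there is a threshold $R_c=\beta\varrho_0(1+O(\beta))$ with the following properties.

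- For $R<R_c$, the circle is a periodic orbit.
- For $R=R_c$, it contains exactly one equilibrium.
- For $R>R_c$, it contains exactly two. One is asymptotically stable, and it agrees with (32) when $R\ge C\beta$.

For $R\le R_c$, the circle carries a unique invariant probability measure. Let $M$ be its mean. For $R>R_c$, let $M$ be the stable equilibrium. Extend $M$ by equivariance, noting that $M(0)=0$.

Weak limits of invariant measures are invariant. Uniqueness of the measure therefore gives continuity of $M$ at every point with $R\le R_c$, including the threshold. Continuity for $R>R_c$ is clear. Thus (M1) holds, (32) gives (S), and Theorem 4 provides a self-consistent state.

**The core is a disc.** As $\beta\to0$, $M(Z)\to\rho e^{i\theta}$ boundedly, and locally uniformly away from $0$. Since $\nabla G$ is a finite measure without atoms, $Z\to fe^{i\theta}$ in $C^1_{\rm loc}$.

By Lemma 5(a), there is a fixed $r_0>0$ such that, for small $\beta$, both $u'$ and $u/r$ lie within $f'(0)/4$ of $f'(0)$ on $(0,r_0]$. So $|u|$ is strictly increasing there. For $r\ge r_0$ we have $|u|\ge f-C\beta>R_c$.

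Hence $|Z|<R_c$ precisely on a disc, and $|Z|>R_c$ outside its closure. The radius is $r_c=R_c(1+o(1))/f'(0)$. Since $\rho=w_0$, Lemma 5(a) gives the stated formula. ∎

### 6.3 Theorem 3

In the rotating frame, with $Z=R$, an oscillator obeys $\dot\phi=\omega-R\sin(\phi+\alpha)$. For $R>\omega$ take its stable equilibrium, and for $R\le\omega$ its unique invariant probability measure. As in [11], the mean of $e^{i\phi}$ is
$$M(R)=\frac{e^{-i\alpha}}R\times\begin{cases}i\omega+\sqrt{R^2-\omega^2},&R\ge\omega,\\[2pt] i\omega-i\sqrt{\omega^2-R^2},&R<\omega.\end{cases}$$
Put $G=J$, $\beta=\tan\alpha$ and $\omega=\sin\alpha+\nu\cos\alpha$. Then (M1) holds. For $R\ge\omega$,
$$M=\exp\big(i\arcsin(\omega/R)-i\alpha\big).$$
This gives (M2) with $\lambda=1$, and (S) with $M_0=1$ and $M_1=1/R-1$.

Apply Theorem 4. The argument at the end of Section 6.2 identifies the core, with $R_c=\omega$ and $f'(0)=\pi\int_0^\infty J$. In the far-field limit $Z=\hat J(k)W$, so the locking condition gives $\omega=\hat J(k)\sin\alpha$.

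It remains to compute $\mathcal C$. Here $f=K1$ and $fM_1(f)=1-f$. Hence
$$\int_0^R(1-f)\,r\,dr=\int J(\xi)\,\mathcal I(R,|\xi|)\,d\xi,\qquad\mathcal I(R,|\xi|)=\frac1{2\pi}\int_{B_R}\big(1-\cos\angle(x,x+\xi)\big)\,dx.$$
Put $t=|\xi|$, and use elliptic coordinates $(\upsilon,\phi)$ with foci $0$ and $-\xi$. The focal distances are $r_\pm=\frac t2(\cosh\upsilon\pm\cos\phi)$, and
$$dx=r_+r_-\,d\upsilon\,d\phi,\qquad1-\cos\angle=\frac{t^2\sin^2\phi}{2r_+r_-}.$$
On $|x|=R$ we have $\upsilon=\log(4R/t)+o(1)$. Therefore
$$\mathcal I(R,t)=\tfrac14t^2\big(\log(4R/t)+o(1)\big).$$
By scaling, $|\mathcal I-\frac14t^2\log R|\le Ct^2(1+|\log t|)$ for $R\ge1$. Dominated convergence now gives $\mathcal C=\log(4/\ell_J)$. Since $1/\beta=1/\alpha+O(\alpha)$, the formula for $k$ follows. ∎

## References

[1] M. Aguareles, I. Baldomá, T. M-Seara, *A rigorous derivation of the asymptotic wavenumber in spiral wave solutions of the complex Ginzburg–Landau equation*, J. Eur. Math. Soc.; arXiv:2306.02191.

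[2] N. Fenichel, *Persistence and smoothness of invariant manifolds for flows*, Indiana Univ. Math. J. 21 (1971), 193–226.

[3] J. M. Greenberg, *Spiral waves for λ–ω systems*, SIAM J. Appl. Math. 39 (1980), 301–309.

[4] P. S. Hagan, *Spiral waves in reaction-diffusion equations*, SIAM J. Appl. Math. 42 (1982), 762–786.

[5] G. Jaramillo, *Rotating spirals in oscillatory media with nonlocal interactions and their normal form*, arXiv:2103.14940.

[6] G. Jaramillo, *Existence of spiral waves in oscillatory media with nonlocal coupling*, arXiv:2401.15226.

[7] R. Kollár, A. Scheel, *Coherent structures generated by inhomogeneities in oscillatory media*, SIAM J. Appl. Dyn. Syst. 6 (2007), 236–262.

[8] N. Kopell, L. N. Howard, *Target pattern and spiral solutions to reaction-diffusion equations with more than one space dimension*, Adv. Appl. Math. 2 (1981), 417–449.

[9] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence*, Springer, 1984.

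[10] E. A. Martens, C. R. Laing, S. H. Strogatz, *Solvable model of spiral wave chimeras*, Phys. Rev. Lett. 104 (2010), 044101.

[11] S. Shima, Y. Kuramoto, *Rotating spiral waves with phase-randomized core in nonlocally coupled oscillators*, Phys. Rev. E 69 (2004), 036213.

[12] *NIST Digital Library of Mathematical Functions*, §§10.25, 10.27, 10.32.
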